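# Weak specification for CAT(−1) geodesic flows via a shortest polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constantine, Lafont and Thompson proved that the geodesic flow of a compact locally CAT(−1) space with fundamental group other than ℤ has weak specification and weak periodic orbit closing, is expansive, and has the Bowen property for Hölder potentials. We give a short, self-contained proof of all four statements. The shadowing orbit is the shortest periodic polygon whose vertices lie in prescribed balls. The proof uses no symbolic dynamics, boundary at infinity, local product structure or transitivity theorem. It gives transition times at most $2\log(1/\delta)+C$ at scale $\delta$.

## 1. Introduction

### Setting

Let $X$ be a compact, locally CAT(−1), geodesic metric space, with universal cover $Y$ and fundamental group $\Gamma$. We write $|x-y|$ for distance in $Y$. Besides the hyperbolic law of cosines and the Arzelà–Ascoli theorem, we use only the following textbook facts [BH, Chapters I.3, I.8, II.1, II.4].

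- $Y$ is a CAT(−1) space whose closed balls are compact. Any two points $x,y$ are joined by a unique geodesic segment $[x,y]$, and every local geodesic in $Y$ is a geodesic.
- $\Gamma$ is finitely generated and acts on $Y$ by isometries, freely, properly and cocompactly. In particular, $\rho:=\inf\{|x-\gamma x| : x\in Y,\ \gamma\in\Gamma\setminus\{1\}\}$ is positive.

We do not assume that geodesic segments can be extended.

A *line* is an isometric embedding $\mathbb R\to Y$. Let $GX$ be the set of local geodesics $\mathbb R\to X$, that is, the set of lines modulo $\Gamma$. The geodesic flow, on lines and on $GX$, is $(g_ta)(s)=a(s+t)$. For lines $a,b$ put

$$\tilde d(a,b)=\int_{\mathbb R}|a(s)-b(s)|\,e^{-2|s|}\,ds .$$

For $v,w\in GX$, let $d(v,w)$ be the infimum of $\tilde d(a,b)$ over lifts $a$ of $v$ and $b$ of $w$. We record that

$$\int_{\mathbb R} e^{-2|s|}ds=\int_{\mathbb R} 2|s|\,e^{-2|s|}ds=1,\qquad \int_{\mathbb R} e^{\pm s}e^{-2|s|}ds=\tfrac43. \tag{1}$$

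An *orbit segment* is a pair $(v,t)\in GX\times[0,\infty)$. A point $w\in GX$ *$\delta$-shadows* it if $d(g_sw,g_sv)<\delta$ for all $s\in[0,t]$.

**Theorem A** (Constantine–Lafont–Thompson [CLT1]). *Suppose $\Gamma\not\cong\mathbb Z$. Then the geodesic flow on $GX$ has the following properties.*

**(a) Weak specification.** *For every $\delta>0$ there is $\tau>0$ with the following property. For any orbit segments $(v_1,t_1),\dots,(v_k,t_k)$ there are $w\in GX$ and times $s_1=0,s_2,\dots,s_k$ such that $g_{s_i}w$ $\delta$-shadows $(v_i,t_i)$ for each $i$, and each transition time $s_{i+1}-s_i-t_i$ lies in $[0,\tau]$.*

**(b) Weak periodic orbit closing.** *For every $\delta>0$ there is $R>0$ such that every orbit segment $(v,t)$ is $\delta$-shadowed by a periodic point of period at most $t+R$.*

**(c) Expansivity.** *For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $h:\mathbb R\to\mathbb R$ is continuous, $h(0)=0$, and $d(g_tv,g_{h(t)}w)<\delta$ for all $t$, then $w=g_sv$ for some $|s|<\varepsilon$.*

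**(d) Bowen property.** *For every Hölder function $\varphi:GX\to\mathbb R$ there is $V>0$ such that, for all sufficiently small $\delta$, whenever $w$ $\delta$-shadows $(v,S)$,*

$$\Big|\int_0^S\varphi(g_tv)\,dt-\int_0^S\varphi(g_tw)\,dt\Big|<V .$$

We obtain (a) and (b) together from a stronger statement.

**Theorem A′.** *Suppose $\Gamma\not\cong\mathbb Z$. There is $C=C(X)$ with the following property. For any $\delta\in(0,1)$ and any orbit segments $(v_1,t_1),\dots,(v_k,t_k)$ with $k\ge2$, there are $w\in GX$ and $0=s_1<\dots<s_{k+1}$ such that $g_{s_{k+1}}w=w$ and, for $1\le i\le k$,*

$$g_{s_i}w\ \ \delta\text{-shadows }(v_i,t_i),\qquad 0\le s_{i+1}-s_i-t_i\le 2\log(1/\delta)+C .$$

This gives (a) with $\tau=2\log(1/\delta)+C$, the case $k=1$ being trivial. Applied to the two segments $(v,t)$ and $(v,0)$, it gives (b) with $R=2\tau$.

### Previous proofs

The original proof of (a) and (b) in [CLT1] rests on Gromov's flow space of a hyperbolic group and its symbolic coding [Gr, CP], together with transitivity of the geodesic flow. The coding is only an orbit semi-equivalence, so a time change must then be removed. Cantrell, Martínez-Granado and Reyes adapt this argument to Mineyev's flow space [CMR, Proposition 7.7].

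A second route goes through hyperbolic dynamics. In [CLT2], the boundary at infinity and Busemann functions are used to show that the flow is metric Anosov and has a Hölder Markov coding; see [DT] for a general framework. One can then use that coding, or argue directly in the manner of Bowen [Bo]. The direct argument connects segments by transitivity, glues them one at a time by local product structure, sums the accumulated errors, and finishes with a closing lemma. For this scheme on manifolds, see [BCFT, §4].

Most recently, Climenhaga, Thompson and Wang [CTW] established specification, including a periodic version, together with expansivity and the Bowen property, for a large class of geodesically complete, possibly non-compact, locally CAT(−1) spaces. Their specification has exactly prescribed transition times. That form cannot hold in the generality of Theorem A, since it fails for graphs with unit edge lengths.

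### What is new

The contribution is the proof of Theorem A′ in §4. We place lifts of the segments roughly end to end, put a ball of fixed radius at each junction, and take the shortest periodic polygon with one vertex in each ball. Any corner could be cut without leaving its ball, so this polygon is a geodesic.

This single minimization produces the orbit, makes it periodic, and makes it visit the segments in the right order. It replaces the coding in the first route, and the product structure, iterated gluing and closing lemma in the second. No errors accumulate. Moreover, the junctions need only be of bounded size, not small. Transitivity is therefore replaced by a coarse statement, Lemma 4, which we prove directly from $\Gamma\not\cong\mathbb Z$. The logarithmic bound on transition times, which is not in [CLT1], is a by-product.

The ingredients have precedents. Lemmas 1 and 2 are standard estimates, proved here with convenient constants. Lemma 4 is a form of the known fact that a bounded connector prevents cancellation in a non-elementary hyperbolic group; compare [AL] and Yang's extension lemma [Ya]. Shortening broken geodesics goes back to Birkhoff [Bi]. Minimizing under constraints that turn out not to bind is a familiar device in variational dynamics [Ma]. The proofs of (c) and (d) are condensed forms of the natural arguments, which are also those of [CLT1].

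No result from these papers is used below. The thermodynamic applications in [CLT1] are deduced there from Theorem A by general arguments about flows, which we do not revisit.

## 2. Thin triangles

**Lemma 1.** *Let $x,y,z\in Y$ and $P=\frac12(|x-y|+|x-z|-|y-z|)$. For $0\le t\le P$, let $y_t\in[x,y]$ and $z_t\in[x,z]$ be the points at distance $t$ from $x$. Then $|y_t-z_t|\le e^{t-P}$.*

*Proof.* Put $\lambda=|x-y|$ and $\mu=|x-z|$. Both are at least $P$, and we may assume $P>0$. Let $\theta$ be the angle corresponding to $x$ in the comparison triangle in $\mathbb H^2$. The law of cosines, in half-angle form, gives

$$\sin^2\frac\theta2=\frac{\sinh(\lambda-P)}{\sinh\lambda}\cdot\frac{\sinh(\mu-P)}{\sinh\mu}\le e^{-2P}.$$

By the same law, the distance $\Delta$ between the comparison points of $y_t$ and $z_t$ satisfies $\sinh(\Delta/2)=\sinh t\,\sin(\theta/2)$. Hence

$$|y_t-z_t|\le\Delta\le2\sinh(\Delta/2)\le e^{t-P}.\qquad\square$$

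The triangle inequality gives $P\ge|x-y|-|y-z|$. Also, the values of $P$ at the vertices $x$ and $y$ add up to $|x-y|$. So by Lemma 1, each point of $[x,y]$ is within $1$ of one of the other two sides. Drawing a diagonal, we obtain:

> (Q) Each point on a side of a geodesic quadrilateral is within $2$ of one of the other three sides.

**Lemma 2.** *Let $a:[0,L]\to Y$ and $b:[0,L']\to Y$ be geodesics with*

$$|a(0)-b(0)|\le D,\qquad |a(L)-b(L')|\le D,\qquad L\ge2D .$$

*Put $E(t)=e^{D-t}+e^{D-(L-t)}$. There is $r\in[-D,D]$ such that:*

1. *For $D\le t\le L-D$, we have $t+r\in[0,L']$ and $|a(t)-b(t+r)|\le E(t)\le2$.*
2. *If $a$ and $b$ are restrictions of lines, denoted by the same letters, then $\tilde d(g_ta,g_{t+r}b)\le3E(t)$ for all $t\in\mathbb R$.*

*Proof.* Let $c:[0,N]\to Y$ be the diagonal from $a(0)$ to $b(L')$, and put $r=L'-N$. By the triangle inequality, $|r|\le D$ and $N\ge L-D$.

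Let $D\le t\le L-D$. Apply Lemma 1 to $a$ and $c$ at their common initial point, where $P\ge L-D$. This gives

$$|a(t)-c(t)|\le e^{t-(L-D)}.$$

Apply it to $c$ and $b$ at their common final point, where $P\ge N-D$, at distance $N-t$ from that point. This gives

$$|c(t)-b(t+r)|\le e^{(N-t)-(N-D)}=e^{D-t}.$$

Adding the two inequalities proves part 1.

For lines, the function $u(t)=|a(t)-b(t+r)|$ is $2$-Lipschitz on $\mathbb R$. For $t\le D$ we therefore have $u(t)\le2+2(D-t)\le2e^{D-t}$, and symmetrically for $t\ge L-D$. So $u\le2E$ on all of $\mathbb R$. By (1),

$$\tilde d(g_ta,g_{t+r}b)\le\int_{\mathbb R}2E(t+s)\,e^{-2|s|}ds=\tfrac83E(t).\qquad\square$$

**Corollary 3.** *If a line $a$ stays within bounded distance of the image of a line $b$, then for some $s$ either $b(t)\equiv a(s+t)$ or $b(t)\equiv a(s-t)$.*

*Proof.* Let $D$ be the bound. For $n\ge D$, apply Lemma 2 to $a|_{[t-n,t+n]}$ and a suitably oriented subsegment of $b$. It shows that $a(t)$ is within $2e^{D-n}$ of $b(\mathbb R)$. Letting $n\to\infty$ gives $a(\mathbb R)\subset b(\mathbb R)$, so $b^{-1}\circ a$ is an isometry of $\mathbb R$. $\square$

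## 3. Joining two segments

The next lemma says that any segment $[q,y]$ can be translated so that it roughly continues any other segment $[x,p]$. It is the only place where the hypothesis on $\Gamma$ is used.

**Lemma 4.** *Suppose $\Gamma\not\cong\mathbb Z$. There is $K\ge0$ such that for all $x,p,q,y\in Y$, some $\gamma\in\Gamma$ satisfies*

$$|p-\gamma q|\le K\qquad\text{and}\qquad\operatorname{dist}(p,[x,\gamma y])\le K .$$

*Proof.* Suppose no $K$ works. We show that $\Gamma$ then acts by translations on a line. Fix a compact set $Q$ with $\Gamma Q=Y$ and a finite generating set $F$ containing $1$. Put $m=\operatorname{diam}(FQ)$.

Take $K>2m+5$ and points $x,p,q,y$ for which the conclusion fails. Translating the pairs $(x,p)$ and $(q,y)$ separately, we may assume $p,q\in Q$. For every $f\in F$ we have $|p-fq|\le m$, and therefore

$$\operatorname{dist}(p,[x,fy])>K .$$

Let $a$ and $b$ parametrize $[p,x]$ and $[q,y]$, starting at $p$ and $q$. Taking $f=1$ shows that both have length greater than $K-m$.

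Let $f\in F$ and $m+3\le t\le K-m-2$. In the quadrilateral with vertices $p,x,fy,fq$, the point $a(t)$ is more than $2$ away from the sides $[x,fy]$ and $[fq,p]$. By (Q), it is within $2$ of some point $fb(t')$. Since $t=|a(t)-p|$ and $t'=|fb(t')-fq|$, we have $|t-t'|\le m+2$. Hence $|a(t)-fb(t)|\le m+4$. This also holds for $f=1$, so

$$|b(t)-fb(t)|\le M:=2m+8 .$$

As $K$ was arbitrary, for each $n$ there is a segment of length $2n$ whose points are moved at most $M$ by every element of $F$. Translate it by some $\gamma_n\in\Gamma$ to a geodesic $c_n:[-n,n]\to Y$ with $c_n(0)\in Q$. The points of $c_n$ are moved at most $M$ by every element of the generating set $F_n=\gamma_nF\gamma_n^{-1}$.

Only finitely many elements of $\Gamma$ move some point of $Q$ by at most $M$. So along a subsequence, $F_n$ is a fixed generating set $F'$ and, by Arzelà–Ascoli, $c_n$ converges to a line $c$. Then $|c(t)-fc(t)|\le M$ for all $t\in\mathbb R$ and $f\in F'$.

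By Corollary 3, each $f\in F'$ preserves $c(\mathbb R)$. It acts there as a translation, since a reflection has unbounded displacement. Thus $\Gamma$ acts on $\mathbb R$ by translations, freely and properly, and so it is trivial or isomorphic to $\mathbb Z$. It is not trivial, because $Y=\Gamma Q$ contains a line. This is a contradiction. $\square$

## 4. The shortest polygon: proof of Theorem A′

Take $K$ from Lemma 4 and extend the list $(v_i,t_i)$ to all $i\in\mathbb Z$ with period $k$. Put

$$D=2K+2,\qquad T=2D+\log(1/\delta),\qquad L_i=t_i+2T>4D .$$

Thus $(g_{-T}v_i,L_i)$ is the $i$-th orbit segment, lengthened by $T$ at both ends.

**Step 1: place the segments.** Let $a_1$ be a lift of $g_{-T}v_1$. For $i=2,\dots,k+1$ in turn, put $p_i=a_{i-1}(L_{i-1})$ and use Lemma 4 to choose a lift $a_i$ of $g_{-T}v_i$ with

$$|p_i-a_i(0)|\le K,\qquad \operatorname{dist}\big(p_i,\,[a_{i-1}(0),a_i(L_i)]\big)\le K. \tag{2}$$

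The lines $a_1$ and $a_{k+1}$ lift the same element of $GX$, so $a_{k+1}=\gamma a_1$ for some $\gamma\in\Gamma$. Extend the definitions by $a_{i+k}=\gamma a_i$ and $p_{i+k}=\gamma p_i$. Then (2) holds for all $i\in\mathbb Z$.

**Step 2: minimize.** Let $B_i$ be the closed ball of radius $K+2$ about $p_i$. Call a sequence $(y_i)_{i\in\mathbb Z}$ *admissible* if $y_i\in B_i$ and $y_{i+k}=\gamma y_i$ for all $i$. By (2), an admissible sequence satisfies

$$|y_i-a_i(0)|\le D,\qquad |y_{i+1}-a_i(L_i)|\le D. \tag{3}$$

The admissible sequences are parametrized by the compact set $B_1\times\dots\times B_k$. Choose one that minimizes

$$\ell=\sum_{i=1}^k|y_i-y_{i+1}| .$$

*Claim: $y_i\in[y_{i-1},y_{i+1}]$ for every $i$.*

By (2), the segment $[a_{i-1}(0),a_i(L_i)]$ contains a point $z$ within $K$ of $p_i$. The distances from $z$ to the two ends are at least $L_{i-1}-K$ and $L_i-2K$, so both exceed $D$. By (3), these ends are within $D$ of $y_{i-1}$ and $y_{i+1}$. Part 1 of Lemma 2 gives a point $z'\in[y_{i-1},y_{i+1}]$ within $2$ of $z$. Thus $z'\in B_i$.

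Replacing $y_{i+nk}$ by $\gamma^nz'$ for all $n\in\mathbb Z$ therefore gives another admissible sequence. Since $k\ge2$, the neighbours $y_{i\pm1}$ do not move, and $\ell$ changes by

$$|y_{i-1}-y_{i+1}|-|y_{i-1}-y_i|-|y_i-y_{i+1}| .$$

By minimality this is nonnegative. So equality holds in the triangle inequality, which proves the claim.

By (3), each side $[y_i,y_{i+1}]$ has length within $2D$ of $L_i$, hence greater than $2D$. By the claim, the polygon with these sides, parametrized by arclength, is a local geodesic. It is therefore a line $c$, and $\gamma c(t)=c(t+\ell)$ for all $t$. Its image $w\in GX$ satisfies $g_\ell w=w$.

**Step 3: read off the times.** Define $\sigma_i$ by $c(\sigma_i)=y_i$. For $1\le i\le k$, (3) lets us apply Lemma 2 to the lines $a_i$ and $g_{\sigma_i}c$, with $L=L_i$ and $L'=\sigma_{i+1}-\sigma_i$. Let $r_i\in[-D,D]$ be the resulting shift. Put $r_{k+1}=r_1$ and

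$$s_i=\sigma_i+r_i+T\qquad(1\le i\le k+1).$$

Choose the time origin of $c$ so that $s_1=0$. Then $s_{k+1}=\ell$.

The line $g_Ta_i$ lifts $v_i$. So for $0\le t\le t_i$, part 2 of Lemma 2 gives

$$d(g_tv_i,\,g_{s_i+t}w)\le\tilde d(g_{T+t}a_i,\,g_{s_i+t}c)\le6e^{D-T}=6e^{-D}\delta<\delta ,$$

because $D\ge2$. Finally,

$$s_{i+1}-s_i-t_i=2T+(\sigma_{i+1}-\sigma_i-L_i)+(r_{i+1}-r_i),$$

and each bracket has absolute value at most $2D$. Every transition time thus lies between $2\log(1/\delta)>0$ and $2\log(1/\delta)+8D$. This proves Theorem A′ with $C=8D$, and with it parts (a) and (b) of Theorem A. $\square$

## 5. Expansivity and the Bowen property

Both proofs begin by lifting. Let $\delta\le\min(1,\rho/2)$, let $h$ be a continuous real function on an interval $I$, and suppose that $d(g_tv,g_{h(t)}w)<\delta$ for all $t\in I$. Take lifts $a$ of $v$ and $b$ of $w$. The sets

$$\{t\in I:\ \tilde d(g_ta,\gamma g_{h(t)}b)<\delta\},\qquad\gamma\in\Gamma,$$

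are open in $I$ and cover $I$. They are pairwise disjoint, because translates of a line by distinct elements of $\Gamma$ are at $\tilde d$-distance at least $\rho$. Since $I$ is connected, one of them is all of $I$. After changing the lift $b$, we therefore have

$$\tilde d(g_ta,g_{h(t)}b)<\delta\quad\text{and}\quad|a(t)-b(h(t))|\le2\qquad(t\in I). \tag{4}$$

The second inequality follows from the first and (1), by integrating the inequality

$$|a(t)-b(h(t))|\le|a(t+s)-b(h(t)+s)|+2|s|$$

against $e^{-2|s|}ds$.

**Proof of (c).** Take $\delta=\min(\varepsilon,1,\rho/2)$ and $I=\mathbb R$. By (4) and Corollary 3, $b(t)\equiv a(s\pm t)$ for some $s$ and some sign. Since $h(0)=0$, we also have $\tilde d(a,b)<\delta$. The minus sign is impossible, since it would give

$$\tilde d(a,b)=\int_{\mathbb R}\frac{|s-2t|+|s+2t|}{2}\,e^{-2|t|}dt\ge\int_{\mathbb R}2|t|\,e^{-2|t|}dt=1 .$$

So $w=g_sv$, with $|s|=\tilde d(a,b)<\varepsilon$. $\square$

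**Proof of (d).** Let $\varphi$ have Hölder constant $H$ and exponent $\alpha\in(0,1]$. It is bounded, since $GX$ has finite diameter. Let $\delta\le\min(1,\rho/2)$, and suppose that $w$ $\delta$-shadows $(v,S)$.

If $S<4$, the two integrals differ by at most $8\|\varphi\|_\infty$. If $S\ge4$, use (4) with $I=[0,S]$ and $h(t)=t$. Part 2 of Lemma 2, with $D=2$, gives $r\in[-2,2]$ such that

$$d(g_tv,g_{t+r}w)\le3e^2\,(e^{-t}+e^{t-S}).$$

Consequently

$$\int_0^S|\varphi(g_tv)-\varphi(g_{t+r}w)|\,dt\le3e^2H\int_0^S\big(e^{-\alpha t}+e^{\alpha(t-S)}\big)dt\le\frac{6e^2H}{\alpha}.$$

Replacing $g_{t+r}w$ by $g_tw$ changes the integral of $\varphi$ over $[0,S]$ by at most $2|r|\,\|\varphi\|_\infty\le4\|\varphi\|_\infty$. So any $V>8\|\varphi\|_\infty+6e^2H/\alpha$ works. $\square$

This completes the proof of Theorem A.
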